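\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sk}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Kh}{\widehat K}

\title{The DPG and DPG-star methods without enrichment}
\author{Claude}
\date{Autonomous unpublished manuscript}

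\begin{document}

\begin{abstract}
This article shows that ultraweak DPG and DPG* methods on quadrilateral and hexahedral meshes need no enrichment of the test space. When trial and test functions come from the same tensor-product de Rham complex, the two methods reduce to one square scheme whose fields do not depend on the test inner product. The reason is an exact self-duality of that complex, valid on every conforming mesh of a simply connected planar domain and under a topological condition in three dimensions. For diffusion problems, the squared flux error is at most the sum of two squared best approximation errors, with constant one for every degree, element shape, and coefficient. Degree-independent bounds also hold for Maxwell's equations in conducting media and, on fine affine meshes, for general second-order elliptic problems, including the Helmholtz equation. No Fortin operator is used, and in general none exists. The DPG* error does not involve the Lagrange multiplier, which explains a superconvergence phenomenon left open by Demkowicz, Gopalakrishnan, and Keith. In contrast, any positive enrichment limits the DPG* method to second order on uniform meshes, even for a constant solution.
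\end{abstract}

\maketitle

\section{Introduction}

A \emph{practical discontinuous Petrov--Galerkin} (DPG) \emph{method} \cite{DG,GQ} minimizes a residual in the dual norm of a finite-dimensional broken test space. The degree of this space exceeds the trial degree $p$ by an \emph{enrichment} $\Delta p$, and the standard route to stability is a Fortin operator. Such operators have been constructed when $\Delta p$ is large enough \cite{GQ,CDG,DZ}, with bounds that depend on $p$ and on the element shape. The degree-uniform moment-preserving operators of \cite{DL} (see also \cite{CNSV}) use an enrichment proportional to $p$. Computations on hexahedra, meanwhile, use $\Delta p=1$ on the strength of numerical evidence \cite{MHDG}. Smaller test spaces have been analyzed on triangles in \cite{BGH,CGHW}.

The DPG* method of Demkowicz, Gopalakrishnan, and Keith \cite{DGK} has the same matrix, but it seeks its solution in the broken space and treats the DPG trial variables as Lagrange multipliers. Its error bound contains the best approximation error of the multiplier, which can be singular even when the solution is constant. Its authors concluded that, at high order, the method is generally impractical without adaptivity. They also reported an anomaly: with $\Delta p=0$ on square meshes, the loss of accuracy disappeared \cite[Section~5.3]{DGK}. A similar effect appears in \cite{KDG}. They left its explanation open.

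This article traces the anomaly to an exact algebraic structure, and uses that structure to analyze both methods without enrichment. For $\Delta p=0$, every weakly conforming broken function is the sum of a conforming function and element-local ``hourglass'' modes that the bilinear form does not see (Theorem~\ref{thm:dual}). The two methods therefore collapse to a single square scheme (Theorem~\ref{thm:red}). For the Poisson equation on parallelograms or parallelepipeds, their common flux $\sigma_h$ satisfies
\begin{equation}\label{eq:intro}
 \|\sigma-\sigma_h\|^2\le \|\sigma-\Pi\sigma\|^2+\|\sigma-\sigma_h^{\rm RT}\|^2+\|\sigma-\grad v_h^{\rm G}\|^2 .
\end{equation}
Here $\Pi$ is the $L^2$ projection onto the field space, and $\sigma_h^{\rm RT}$ and $v_h^{\rm G}$ are the Raviart--Thomas and conforming Galerkin solutions on the same mesh. There is no hidden constant, no regularity assumption, and no restriction on $p$ or on aspect ratios. Theorem~\ref{thm:one} gives a version for curved cells and rough coefficients. We know of no earlier bound for a fully discrete ultraweak DPG method that is uniform in $p$ at fixed enrichment.

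Section~\ref{sec:apriori} also gives degree-independent stability for indefinite and nonsymmetric elliptic problems and for Maxwell's equations in conducting media. On affine meshes it shows that the DPG* method converges at the full rate in its own norm, and that the DPG fields are quasi-optimal at fixed $p$ for \emph{every} $\Delta p\ge0$, including the customary $\Delta p=1$. Section~\ref{sec:enrich} proves that the loss of accuracy of the DPG* method is real for every $\Delta p\geq1$. The results concern conforming meshes of uniform degree. We do not treat hanging nodes or simplicial elements, and we prove no uniform stability for lossless Maxwell problems.

\section{The DPG and DPG* methods}

\subsection{Operator equations}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded, simply connected Lipschitz domain with connected boundary. Scalars are complex, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$. We consider operators $\LL=M+\Sk$, where $M$ is a bounded matrix function and $\Sk$, with domain $X$, is one of
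\begin{align}
 \Sk(q,\nu)&=(-\grad\nu,-\dive q), & X&=H(\dive)\times H^1_0, \tag{G}\\
 \Sk(E,H)&=(-\curl H,\curl E), & X&=H_0(\curl)\times H(\curl),\quad d=3. \tag{C}
\end{align}
In both cases $\Sk$ is skew-adjoint in $L^2$. Given $f\in L^2$, the problem is to find $x\in g+X$ with
\begin{equation}\label{eq:bvp}
 \LL x=f .
\end{equation}
We assume that a solution exists. The function $g$ carries the boundary data and is assumed to belong to the conforming finite element space defined below, without boundary conditions.

\begin{example}[Poisson equation]\label{ex:poisson}
Let $A$ be real, symmetric, bounded, and uniformly positive definite. Take case (G) with $M=\diag(A^{-1},0)$ and load $(0,f)$. Then $x=(\sigma,v)$, where $\sigma=A\grad v$ and $-\dive\sigma=f$. For $A=I$ this is the model problem of \cite{DGK}.
\end{example}

\subsection{Meshes and spaces}

Let $\Kh=[-1,1]^d$. A mesh $\Omega_h$ is a finite partition of $\overline\Omega$ into cells $K=\Phi_K(\Kh)$, where the $\Phi_K$ are smooth orientation-preserving diffeomorphisms. Two cells meet, if at all, in a common face of some dimension, and the two parametrizations of that face differ by a symmetry of the cube. The mesh is \emph{affine} if every $\Phi_K$ is affine. The largest cell diameter is $h$.

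Fix $p\ge1$. Let $\ell_p$ be the Legendre polynomial of degree $p$, with $\ell_p(1)=1$ and zeros $\gamma_1,\dots,\gamma_p$. The \emph{nodes} of the mesh are the images of the grid $\{-1,\gamma_1,\dots,\gamma_p,1\}^d$. The \emph{level} of a node is the number of its coordinates equal to $\pm1$. A \emph{line} is a set of $p+2$ nodes of a cell that differ in one coordinate only, and its level is that of its $p$ inner nodes.

For $2\le m\le d$, let $\Sigma_m$ be the following two-dimensional complex. Its vertices are the nodes of level $m$, its edges are the lines of level $m-1$, and its squares are the $(p+2)\times(p+2)$ coordinate subgrids whose inner nodes have level $m-2$. Thus $\Sigma_d$ is the $2$-skeleton of the mesh. When $d=3$, the components of $\Sigma_2$ are the \emph{sheets}, the surfaces that run through the layers of cells.

\begin{definition}
The mesh is \emph{admissible} if every component of every $\Sigma_m$ is simply connected and meets $\partial\Omega$ in a connected or empty subcomplex.
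\end{definition}

For $m=d$ this follows from the assumptions on $\Omega$, so every planar mesh is admissible. In three dimensions we are asking that the sheets be discs or spheres. This holds for tensor-product grids on a box, an L-shaped prism, or the Fichera domain, where the sheets are cross sections. It also holds when each tetrahedron of an arbitrary triangulation of $\Omega$ is cut into four hexahedra, because each sheet is then a copy of the link of a vertex. \emph{All meshes below are assumed admissible.}

Write $\PP_p$ for univariate polynomials and $\QQ_p$ for tensor-product polynomials of degree at most $p$. The reference Raviart--Thomas and N\'ed\'elec spaces are
\[
 \widehat R=\QQ_{p,p-1,p-1}\times\QQ_{p-1,p,p-1}\times\QQ_{p-1,p-1,p},\qquad
 \widehat N=\QQ_{p-1,p,p}\times\QQ_{p,p-1,p}\times\QQ_{p,p,p-1},
\]
with the obvious analogues for $d=2$. Composition and the Piola maps turn $\QQ_p$, $\widehat N$, $\widehat R$ into conforming spaces $W_h\subset H^1$, $N_h\subset H(\curl)$, $R_h\subset H(\dive)$. A superscript $\circ$ indicates vanishing traces. We use the standard exactness properties \cite{BBF,CMO}. Namely, $\dive R_h$ consists of all Piola-mapped piecewise $\QQ_{p-1}$ densities, and for $d=3$ the divergence-free subspaces of $R_h$ and $R_h^\circ$ are $\curl N_h$ and $\curl N_h^\circ$. Set
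\[
 X_h=R_h\times W_h^\circ\quad\text{in case (G)},\qquad X_h=N_h^\circ\times N_h\quad\text{in case (C)}.
\]
Let $V_h^{\Delta p}$ be the corresponding broken space of degree $p+\Delta p$, with no continuity or boundary conditions, and let $V_h=V_h^0$.

Let $\widehat\Pi$ be the componentwise $L^2(\Kh)$ projection onto $\QQ_{p-1}$. On $\QQ_p$ it coincides with interpolation at the Gauss points. Define $\Pi$ cell by cell: pull back each of the two components of its argument like the corresponding factor of $X_h$, apply $\widehat\Pi$, and push forward. The \emph{field space} $Y_h$ is the range of $\Pi$. We use the same symbols for single components. The $L^2$ adjoint $\Pi^*$ is given by the same recipe with the dual pullbacks, which are those of $\Sk y$. On affine meshes $\Pi=\Pi^*$ is the orthogonal projection onto piecewise $\QQ_{p-1}$ functions.

Let $\Sk_h$ denote $\Sk$ applied cell by cell. For $y,z\in V_h$, the integral $(\Sk_hy,z)$ is invariant under the pullbacks. In each of its terms and each reference variable, at least one factor has degree at most $p-1$. The other factor may therefore be projected in that variable, and we obtain
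\begin{equation}\label{eq:key}
 (\Sk_hy,z)=(\Sk_hy,\Pi z)\qquad\forall\,y,z\in V_h .
\end{equation}

\subsection{Forms and discretization}

Define
\[
 \LL_h=M\Pi+\Sk_h,\qquad \LL_h^*=M^*\Pi-\Sk_h,\qquad D_h(w,y)=(\Sk_hw,y)+(w,\Sk_hy).
\]
The form $D_h$ depends only on traces on cell boundaries, and it vanishes on $X\times X$. The ultraweak form is
\[
 b((u,w),y)=(u,\LL_h^*y)+D_h(w,y),
\]
where $u$ is the field variable and the traces of $w$ are the interface variables. By \eqref{eq:key},
\begin{equation}\label{eq:bid}
 b((\Pi w,w),y)=(\LL_hw,\Pi y)\qquad\forall\,w,y\in V_h .
\end{equation}
Let $(\cdot,\cdot)_V$ be an inner product on $V_h^{\Delta p}$. The \emph{standard} one has $\|y\|_V^2=\|y\|^2+\|\Sk_hy\|^2$.

The \emph{DPG method} minimizes
\begin{equation}\label{eq:dpg}
 \sup_{y\in V_h^{\Delta p}}\frac{|F(y)-b((u,w),y)|}{\|y\|_V}\qquad\text{over }(u,w)\in Y_h\times(g+X_h).
\end{equation}
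The load is either \emph{exact}, $F(y)=(f,y)$, or \emph{projected}, $F(y)=(f,\Pi y)$.

The \emph{DPG* method} finds the element $x_h\in V_h^{\Delta p}$ of least $V$-norm that satisfies
\begin{equation}\label{eq:star}
 (\LL_hx_h,\mu)=(f,\mu)\quad\forall\,\mu\in Y_h,\qquad D_h(x_h-g,w)=0\quad\forall\,w\in X_h .
\end{equation}
Lagrange multipliers for these constraints give the saddle-point problem of \cite{DGK}.

If the mesh is affine and $M$ is piecewise constant, the $\Pi$ in $\LL_h$ and $\LL_h^*$ has no effect, and these are the usual methods. In particular, Example~\ref{ex:poisson} with $A=I$ on squares gives the discretization tested in \cite[Section~5.3]{DGK}. In other cases, $\Pi$ acts as a quadrature for the zeroth-order term.

\subsection{Related methods}

We shall reduce both methods to the following scheme: find $w_h\in g+X_h$ with
\begin{equation}\label{eq:box}
 (\LL_hw_h,\mu)=(f,\mu)\qquad\forall\,\mu\in Y_h .
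\end{equation}
This is a Gauss collocation scheme. For $p=1$ it is Keller's box scheme \cite{Keller}; see \cite{Greff} for elliptic versions on rectangles. For the Laplacian on an affine mesh, eliminating the flux gives the $\QQ_p$ Galerkin method integrated with $p^d$ Gauss points. That underintegrated method and its hourglass modes were studied at low order in \cite{Girault,JO}.

For $p=1$ and $d=2$, the structure in Section~\ref{sec:structure} is essentially classical. It underlies the Park--Sheen element \cite{PS} and discrete complex analysis on quadrilateral graphs \cite{Duffin,Mercat}. Other discrete Helmholtz decompositions of discontinuous fields appear in \cite{Schedensack}. What is needed here is a version for all degrees and three dimensions, and its identification with the DPG and DPG* equations. The error analysis adapts the hypercircle argument of Prager and Synge \cite{PrS} and the compactness argument of Schatz \cite{Schatz}.

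\section{Structure of the unenriched methods}\label{sec:structure}

\subsection{General results}

For $y\in V_h$ put $Jy=(\Pi y,\Pi^*\Sk_hy)$, and let $Z_h=\ker J$ be the space of \emph{hourglass modes}. It is a product of element spaces. In case (G) with $d=2$, it is spanned on each cell by $(0,\psi)$ and $(\curl\psi,0)$, where $\psi=\ell_p(\xi_1)\ell_p(\xi_2)$. Let $P$ be the $V$-orthogonal projection onto $Z_h$.

\begin{theorem}[Self-duality]\label{thm:dual}
We have $\dim JX_h=\dim Y_h$. A function $y\in V_h$ satisfies $D_h(y,w)=0$ for all $w\in X_h$ if and only if $y\in X_h+Z_h$.
\end{theorem}

Let $\beta_h$ be the largest number such that
\begin{equation}\label{eq:beta}
 \beta_h\|\Pi w\|\le\sup_{\mu\in Y_h}\frac{|(\LL_hw,\mu)|}{\|\mu\|}\qquad\forall\,w\in X_h .
\end{equation}
This number does not involve the test inner product. It is bounded below in Section~\ref{sec:apriori}.

\begin{theorem}[Reduction to a square scheme]\label{thm:red}
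Suppose $\beta_h>0$ and $\Delta p=0$, and let $(\cdot,\cdot)_V$ be arbitrary.
\begin{enumerate}
\item Problem \eqref{eq:box} has a solution $w_h$, unique up to $X_h\cap Z_h$.
\item For each $u\in Y_h$ there is $y\in X_h$, unique up to $X_h\cap Z_h$, with $(\mu,\LL_h^*y)=(\mu,u)$ for all $\mu\in Y_h$. It satisfies $\|\Pi y\|\le\beta_h^{-1}\|u\|$.
\item The DPG* solution exists and equals $x_h=w_h-Pw_h$.
\item Every DPG solution with the projected load has zero residual and the field variable
\[
 u_h=\Pi w_h=\Pi x_h .
\]
\end{enumerate}
\end{theorem}

The rest of this section proves these two theorems.

\subsection{A discrete Helmholtz decomposition}

In this subsection, functions are identified with their pullbacks to $\Kh$. Accordingly, $(\cdot,\cdot)$ is the sum of the reference inner products, $\Pi$ means $\widehat\Pi$, and $\YY=\prod_K\QQ_{p-1}$. Let $\Gamma$ be either $\partial\Omega$ or $\emptyset$. Put $(W_\Gamma,R_\Gamma)=(W_h^\circ,R_h)$ in the first case and $(W_\Gamma,R_\Gamma)=(W_h,R_h^\circ)$ in the second.

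\begin{lemma}\label{lem:lift}
Let $\nu\in\prod_K\QQ_p$ be single-valued at the nodes of level $1$, and let it vanish at those that lie on $\Gamma$. Then there is $w\in W_\Gamma$ with $\Pi w=\Pi\nu$ and $\Pi\grad w=\Pi\grad\nu$.
\end{lemma}

\begin{proof}
Consider values $y$ on a line with endpoints $a$ and $b$, placed at $-1$ and $1$. Let $\pi\in\PP_{p-1}$ interpolate the inner values. The polynomials in $\PP_p$ with these inner values are $\pi+c\ell_p$. Hence all $p+2$ values come from a polynomial in $\PP_p$ if and only if
\begin{equation}\label{eq:line}
 y(b)-(-1)^py(a)=\pi(1)-(-1)^p\pi(-1).
\end{equation}
We then call the line \emph{consistent}. Values at the nodes of a cell come from a polynomial in $\QQ_p$ if and only if all its lines are consistent.

Give the nodes of levels $0$ and $1$ the values of $\nu$. The lines of level $0$ are then consistent. Let $2\le m\le d$. Suppose that the nodes of level less than $m$ have values, which vanish on $\Gamma$, and that the lines of level less than $m-1$ are consistent. We assign values to the vertices of $\Sigma_m$.

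Each component of $\Sigma_m$ is simply connected and built from squares, so its edge graph is bipartite. Hence there are signs $\epsilon$ on the vertices with $\epsilon(b)=(-1)^p\epsilon(a)$ along every edge. Multiplying \eqref{eq:line} by $\epsilon(b)$ gives
\begin{equation}\label{eq:cocycle}
 \epsilon(b)y(b)-\epsilon(a)y(a)=\omega(a,b),
\end{equation}
where $\omega$ is determined by the known values and changes sign when the edge is reversed.

We claim that $\omega$ sums to zero around each square. On a square, all values except the four corners are known, and the inner lines are consistent. Let $\pi\in\QQ_{p-1}$ interpolate the inner values. On each inner line, the data differ from $\pi$ by a multiple of $\ell_p$. Interpolating these multiples gives $a_1,a_2\in\PP_{p-1}$ such that
\[
 \pi+\ell_p(\xi_1)a_1(\xi_2)+\ell_p(\xi_2)a_2(\xi_1)\in\QQ_p
\]
attains all the known values. Its corner values solve \eqref{eq:cocycle} on the four edges, which proves the claim.

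By simple connectivity, \eqref{eq:cocycle} has a solution on each component, and a constant may be added to $\epsilon y$. The component meets $\Gamma$ in a connected or empty subcomplex, on whose edges $\omega=0$. We can thus choose the constant so that $y=0$ there. This completes the induction step.

In the end all lines are consistent, so the values define a function $w\in W_\Gamma$. It agrees with $\nu$ along every line of level $0$. Therefore $w-\nu$ and its gradient vanish at the interior Gauss points, and their projections vanish.
\end{proof}

\begin{lemma}\label{lem:helm}
The subspaces
\[
 \{(\Pi w,\Pi\grad w):w\in W_\Gamma\}\qquad\text{and}\qquad\{(\dive q,\Pi q):q\in R_\Gamma\}
\]
are orthogonal complements in $\YY\times\YY^d$. In particular, there is an orthogonal decomposition
\begin{equation}\label{eq:helm}
 \YY^d=\Pi\grad W_\Gamma\;\oplus\;\Pi\{q\in R_\Gamma:\dive q=0\}.
\end{equation}
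\end{lemma}

\begin{proof}
By \eqref{eq:key}, $(\Pi w,\dive q)+(\Pi\grad w,\Pi q)=(w,\dive q)+(\grad w,q)=0$.

Conversely, let $(a,c)\in\YY\times\YY^d$ satisfy $(a,\dive q)+(c,q)=0$ for all $q\in R_\Gamma$. Take $q=\phi(\xi_i)\chi\,e_i$ on a single cell, where $\phi\in\PP_p$ vanishes at $\pm1$ and $\chi\in\QQ_{p-1}$ depends on the other variables. Then $(c_i-\partial_ia,\phi\chi)=0$. The elements of $\PP_{p-1}$ orthogonal to all such $\phi$ are the multiples of $\ell_p'$. Hence $c_i-\partial_ia=\ell_p'(\xi_i)a_i$, with $a_i\in\QQ_{p-1}$ independent of $\xi_i$. The broken function
\[
 \nu=a+\sum_i\ell_p(\xi_i)a_i
\]
satisfies $\Pi\nu=a$ and $\Pi\grad\nu=c$. Using \eqref{eq:key} again, we find $\sum_K\int_{\partial K}\nu\,\bar q\cdot n=0$ for all $q\in R_\Gamma$. The normal traces of $q$ on interior facets and on facets in $\Gamma$ are arbitrary and independent elements of $\QQ_{p-1}$. So the jumps of $\nu$, and its trace on $\Gamma$, vanish at the facet Gauss points. Lemma~\ref{lem:lift} now places $(a,c)$ in the first subspace.

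Finally, if $c$ is orthogonal to $\Pi\grad W_\Gamma$, then $(0,c)$ lies in the second subspace. This proves \eqref{eq:helm}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
By \eqref{eq:key}, $D_h(y,z)=[Jy,Jz]$ for $y,z\in V_h$, where
\[
 [(a,c),(a',c')]=(c,a')+(a,c').
\]
This form is nondegenerate on $Y_h\times\operatorname{range}\Pi^*$, a space of dimension $2\dim Y_h$. Since $D_h$ vanishes on $X_h\times X_h$, the space $JX_h$ is contained in its own annihilator. Thus $\dim JX_h\le\dim Y_h$. If equality holds, then $JX_h$ equals its annihilator, which is the second assertion.

In case (G), $JX_h$ is isomorphic to the product of the two subspaces in Lemma~\ref{lem:helm} with $\Gamma=\partial\Omega$, so equality holds.

In case (C), gradients are curl-free, so in reference coordinates
\[
 \dim\{(\Pi H,\Pi\curl H):H\in N_h\}\ge\dim\Pi\grad W_h+\dim\Pi\curl N_h .
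\]
The same inequality holds for $N_h^\circ$ and $W_h^\circ$. By exactness and \eqref{eq:helm} for the two choices of $\Gamma$,
\[
 \dim\Pi\grad W_h^\circ+\dim\Pi\curl N_h=\dim\YY^3=\dim\Pi\grad W_h+\dim\Pi\curl N_h^\circ .
\]
Adding gives $\dim JX_h\ge2\dim\YY^3=\dim Y_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
(1) For $w\in X_h$, the functional $(\LL_hw,\cdot)$ on $Y_h$ depends only on $Jw$. If it vanishes, then $\Pi w=0$ by \eqref{eq:beta}, and hence also $\Pi^*\Sk w=0$. The map from $JX_h$ to functionals on $Y_h$ is thus injective, and it is bijective by Theorem~\ref{thm:dual}.

(2) Given $y\in X_h$, choose $w\in X_h$ with $(\LL_hw,\mu)=(\Pi y,\mu)$ for all $\mu\in Y_h$. Then $\|\Pi w\|\le\beta_h^{-1}\|\Pi y\|$, and \eqref{eq:bid} gives $\|\Pi y\|^2=(\Pi w,\LL_h^*y)$. So $\LL_h^*$ also satisfies \eqref{eq:beta}, and the argument for (1) applies to it.

(3) By Theorem~\ref{thm:dual}, the second constraint in \eqref{eq:star} says that $x_h\in g+X_h+Z_h$. Hourglass modes do not affect the first constraint. By (1), the feasible set is therefore $w_h+Z_h$, and its element of least norm is $w_h-Pw_h$.

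(4) By \eqref{eq:bid}, the pair $(\Pi w_h,w_h)$ has zero residual. The difference $(u,w)\in Y_h\times X_h$ of two minimizers then satisfies $b((u,w),\cdot)=0$ on $V_h$. Testing with the function $y$ from (2) gives $\|u\|^2=0$.
\end{proof}

\begin{remark}\label{rem:nofortin}
In case (G) with $d=2$, the signs $\epsilon$ in the proof of Lemma~\ref{lem:lift} assemble the functions $\pm\ell_p(\xi_1)\ell_p(\xi_2)$ into a continuous function $\psi$. Then $w=(\curl\psi,0)$ lies in $X_h\cap Z_h$ and has nonzero normal traces, but $b((0,w),\cdot)=0$ on $V_h$. So the usual discrete inf-sup constant is zero, and no Fortin operator exists. The linear systems are singular but consistent, and their kernel affects only the interface variables. We claim no error bound for those variables. Note also that the vanishing DPG residual cannot serve as an error estimator.
\end{remark}

\section{A priori error analysis}\label{sec:apriori}

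\subsection{General results}

Let $u_h=\Pi w_h$ be the common field variable of Theorem~\ref{thm:red}. Its error involves neither a multiplier nor a Fortin constant.

\begin{theorem}\label{thm:gen}
If $\beta_h>0$, then
\[
 \|x-u_h\|\le\inf_{w\in g+X_h}\Big(\|x-\Pi w\|+\beta_h^{-1}\|M(x-\Pi w)+\Sk(x-w)\|\Big).
\]
\end{theorem}

\begin{proof}
For $\mu\in Y_h$ we have $(\LL_h(w_h-w),\mu)=(M(x-\Pi w)+\Sk(x-w),\mu)$. Apply \eqref{eq:beta} and the triangle inequality.
\end{proof}

It remains to bound $\beta_h$. Let $M_1$ and $M_2$ be the diagonal blocks of $M$, and let $\re$ of a matrix denote its Hermitian part.

\begin{theorem}[Stability]\label{thm:stab}
Let $c_0>0$ and $|\alpha|=1$.
\begin{enumerate}
\item If $M=\diag(M_1,M_2)$ with $\re(\bar\alpha M_1)\ge c_0$ and $\re(\alpha M_2)\ge c_0$, then $\beta_h\ge c_0$ on every admissible mesh and for every $p$.
\item In case (G), suppose that $\re(\bar\alpha M_1)\ge c_0$ and that $\LL$ is injective on $X$. Then there are $\beta,h_0>0$ such that $\beta_h\ge\beta$ on shape-regular affine meshes with $h\le h_0$. These constants depend on $\Omega$, $M$, and the shape regularity, but not on $p$. For Example~\ref{ex:poisson}, no restriction on $h$ is needed.
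\end{enumerate}
\end{theorem}

Part (1) covers reaction--diffusion, damped acoustics, and Maxwell's equations with uniformly positive conductivity $\varsigma$. In the last case $M_1=\varsigma+i\omega\varepsilon$, $M_2=i\omega\mu$, and $\alpha=e^{-i\theta}$ with $\theta>0$ small. Part (2) covers convection--diffusion--reaction problems and the Helmholtz equation away from resonance.

For part (2) we need an approximation lemma. On a Lipschitz polygon or polyhedron there is $t\in(1/2,1]$ such that $\|z\|_{H^{1+t}}\le C\|\Delta z\|$ for $z\in H^1_0$, and $t=1$ if $\Omega$ is convex \cite{Dauge}.

\begin{lemma}\label{lem:approx}
Let the mesh be affine and shape regular. Let $\zeta$ be a piecewise $\QQ_{p-1}$ function, and let $z\in H^1_0$ solve $-\Delta z=\zeta$. There are $r\in R_h$ and $\tilde z\in W_h^\circ$ with
\[
 \dive r=-\zeta,\qquad\|r-\grad z\|+\|\grad(\tilde z-z)\|\le Ch^t\|\zeta\|,
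\]
where $C$ is independent of $p$.
\end{lemma}

\begin{proof}
Take the lowest-order interpolants of $z$ and $\grad z$. The latter has divergence $-\zeta_0$, where $\zeta_0$ is the cellwise mean of $\zeta$. On $\Kh$, let $m_i$ denote averaging in $\xi_i$. Then $\zeta-\zeta_0=\sum_i\zeta_i$ with $\zeta_i=m_1\cdots m_{i-1}(1-m_i)\zeta$. The field with components $-\int_{-1}^{\xi_i}\zeta_i$ lies in $\widehat R$, has zero normal trace, and has divergence $\zeta_0-\zeta$. After scaling, its norm is at most $Ch\|\zeta\|_{L^2(K)}$. Add it to the interpolant of $\grad z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
For $w=(w_1,w_2)\in X_h$ put $w^\alpha=(\alpha w_1,\bar\alpha w_2)$. Since $\Sk$ is skew and off-diagonal, $\re(\Sk w,w^\alpha)=0$. By \eqref{eq:key},
\begin{equation}\label{eq:energy}
 \re(\LL_hw,\Pi w^\alpha)=\re(M\Pi w,\Pi w^\alpha).
\end{equation}
This proves (1).

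For (2), given $\nu\in W_h^\circ$, let $\phi\in H^1_0$ be such that $\grad\phi$ is the $L^2$ projection of $\Pi\grad\nu$ onto $\grad H^1_0$. With $\zeta,z,r$ as in Lemma~\ref{lem:approx}, we have
\[
 (\nu,\zeta)=(\grad\nu,r)=(\Pi\grad\nu,r),\qquad(\phi,\zeta)=(\Pi\grad\nu,\grad z).
\]
Subtracting, and using $\|\phi-\Pi\phi\|\le Ch\|\grad\phi\|$, we obtain
\begin{equation}\label{eq:compact}
 \|\Pi\nu-\phi\|\le Ch^t\|\Pi\grad\nu\|,\qquad\|\grad\phi\|\le\|\Pi\grad\nu\| .
\end{equation}

Suppose that (2) fails. Then there are meshes with $h_n\to0$, degrees $p_n$, and discrete functions $w_n=(q_n,\nu_n)$ with $\|\Pi w_n\|=1$ and $\Pi\LL_hw_n\to0$. In particular, $\Pi\grad\nu_n$ is bounded. By \eqref{eq:compact} and Rellich's theorem, along a subsequence $\Pi w_n$ converges weakly to some $w$, and $\Pi\nu_n$ converges strongly.

Approximate any $y\in X$ in the graph norm by lowest-order functions $y_n$. Passing to the limit in $(\LL_hw_n,\Pi y_n)=(\Pi w_n,\LL_h^*y_n)$ gives $(w,M^*y-\Sk y)=0$. As $\Sk$ is skew-adjoint, $w\in X$ and $\LL w=0$. Hence $w=0$ and $\Pi\nu_n\to0$. Now \eqref{eq:energy} gives
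\[
 c_0\|\Pi q_n\|^2\le\|\Pi\LL_hw_n\|+C\|\Pi\nu_n\|\to0,
\]
which contradicts $\|\Pi w_n\|=1$.

For Example~\ref{ex:poisson}, let $w=(q,\nu)\in X_h$ and $\rho=\|\Pi\LL_hw\|$. Then \eqref{eq:energy} gives $\|\Pi q\|^2\le C\rho\|\Pi w\|$, and \eqref{eq:compact} gives $\|\Pi\nu\|\le C\|\Pi\grad\nu\|\le C(\rho+\|\Pi q\|)$. Hence $\|\Pi w\|\le C\rho$ for every $h$.
\end{proof}

We turn to the complete DPG* solution and to the DPG method with arbitrary enrichment. Here the constants may depend on $p$.

\begin{theorem}\label{thm:full}
Let the mesh be affine and shape regular, let $M$ be piecewise constant, and suppose $\beta_h\ge\beta>0$. Use the standard inner product. There is a constant $C$, depending only on $p$, $\beta$, $\|M\|_\infty$, $\Omega$, and the shape regularity, such that the following hold.
\begin{enumerate}
\item The DPG* solution with $\Delta p=0$ satisfies
\[
 \|x-x_h\|_V\le C\inf_{w\in g+X_h}\|x-w\|_V+\|x-\Pi x\|+\|\Sk x-\Pi\Sk x\| .
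\]
\item For every $\Delta p\ge0$, the field $\tilde u_h$ of any DPG solution with the exact load satisfies
\[
 \|x-\tilde u_h\|\le C\Big(\|x-\Pi x\|+\inf_{w\in g+X_h}\|x-w\|_V\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:local}
 \|y-Py\|_V\le C\big(\|\Pi y\|+\|\Pi\Sk_hy\|\big)\qquad\forall\,y\in V_h .
\end{equation}
Work on $\Kh$ with a single component $y$, and let $\partial\in\{\grad,\curl,\dive\}$ be the derivative that acts on it. If $\Pi\partial y=0$, then $\Pi y=\Pi y'$ for some $y'$ in the same space with $\partial y'=0$. Indeed, for $\dive$ we take $y'=y$. For $\grad$, the function $\Pi y$ is orthogonal to the divergences of all bubbles in $\widehat R$, so it is constant. For $\curl$, it is orthogonal to all divergence-free bubbles, and \eqref{eq:helm} on the one-cell mesh gives $\Pi y\in\Pi\grad\QQ_p$.

Thus the map $y\mapsto(\Pi y,\Pi\partial y)$ has a linear right inverse $T$ on its range that sends pairs $(a,0)$ into $\ker\partial$. Consequently $\partial T(a,c)$ depends only on $c$. The function $y'=T(\Pi y,\Pi\partial y)$ differs from $y$ by an hourglass mode and satisfies
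\[
 \|y'\|\le C(\|\Pi y\|+\|\Pi\partial y\|),\qquad\|\partial y'\|\le C\|\Pi\partial y\|.
\]
Scaling and summing over the cells gives \eqref{eq:local}.

(1) Extend $P$ to the broken graph space. For $w\in g+X_h$,
\[
 x-x_h=(1-P)(x-w)+(1-P)(w-w_h)+Px .
\]
Since $\Pi\LL_h(w-w_h)=\Pi\LL(w-x)$, the estimates \eqref{eq:beta} and \eqref{eq:local} bound the second term by $C\|x-w\|_V$. The third term is controlled by the identity
\[
 (x,z)_V=(x-\Pi x,z)+(\Sk x-\Pi\Sk x,\Sk_hz)\qquad\forall\,z\in Z_h .
\]

(2) Given $(u,w)\in Y_h\times X_h$, take $y$ from Theorem~\ref{thm:red}(2). Then $\tilde y=y-Py$ lies in $V_h^{\Delta p}$ and satisfies $b((u,w),\tilde y)=\|u\|^2$. By \eqref{eq:local}, $\|\tilde y\|_V\le C\|u\|$. So $\|u\|$ is at most $C$ times the dual norm of $b((u,w),\cdot)$ on $V_h^{\Delta p}$.

Apply this to the difference between a DPG solution and $(\Pi x,w)$, where now $w\in g+X_h$. By minimality, the dual norm for this difference is at most twice that of the residual of $(\Pi x,w)$. That residual is
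\[
 y\mapsto(x-\Pi x,M^*y-\Sk_hy)+D_h(x-w,y),
\]
and the estimate follows.
\end{proof}

\subsection{Application to the Poisson example}

In Example~\ref{ex:poisson}, write $w_h=(q_h,\nu_h)$, and let $\sigma_h=\Pi q_h$ be the common flux of the two methods. Write $v_h$ for the scalar component of the DPG* solution $x_h$. For a matrix function $B$, put $\|\tau\|_B^2=(B\tau,\tau)$.

\begin{theorem}\label{thm:one}
For Example~\ref{ex:poisson}, $\beta_h>0$ on every admissible mesh and for every $p\ge1$. Moreover,
\begin{equation}\label{eq:one}
 \|\sigma-\sigma_h\|_{A^{-1}}^2\le\min_q\|\sigma-\Pi q\|_{A^{-1}}^2+\min_\nu\|\grad(v-\nu)\|_A^2 .
\end{equation}
Here $q$ ranges over the fields in $R_h$ with $\Pi^*(\dive q+f)=0$, and $\nu$ ranges over the functions in $W_h$ that equal $v$ on $\partial\Omega$.
\end{theorem}

\begin{proof}
Let $w=(q,\nu)\in X_h$ satisfy $(\LL_hw,\mu)=0$ for all $\mu\in Y_h$. By \eqref{eq:energy}, $\Pi q=0$. Then $(\nu,\dive r)=-(\grad\nu,\Pi r)=0$ for all $r\in R_h$, so $\Pi\nu=0$. By finite dimensionality, $\beta_h>0$.

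Now take $q$ and $\nu$ as in \eqref{eq:one}, and put $e=\Pi(q-q_h)$. The field $q-q_h$ is divergence-free, and $\nu_h-\nu\in H^1_0$. By \eqref{eq:box} and \eqref{eq:key},
\[
 (A^{-1}\sigma_h,e)=(\grad\nu_h,e)=(\grad\nu_h,q-q_h)=(\grad\nu,q-q_h)=(\grad\nu,e).
\]
Set $a=\sigma-\Pi q$ and $c=A\grad(v-\nu)$. Then $\sigma-\sigma_h=a+e$, and the last display says that $(a+e,e)=(c,e)$ in the $A^{-1}$-weighted inner product. In that inner product,
\[
 \|a+e\|^2=\|a\|^2+2\re(c,e)-\|e\|^2\le\|a\|^2+\|c\|^2 .\qedhere
\]
\end{proof}

On affine meshes with piecewise constant $A$, we have
\[
 \|\sigma-\Pi q\|_{A^{-1}}^2\le\|\sigma-\Pi\sigma\|_{A^{-1}}^2+\|\sigma-q\|_{A^{-1}}^2 .
\]
Choosing the Raviart--Thomas and Galerkin solutions then gives \eqref{eq:intro}. Any $hp$ rate shared by the three terms in \eqref{eq:intro}, however anisotropic the mesh, therefore holds for both unenriched methods. On non-affine cells, the $h$-rates of the right-hand side of \eqref{eq:one} depend on the element maps, as is usual for Piola-mapped spaces \cite{ABF}.

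For the rest of this section, let $A=I$, let the mesh be affine and shape regular, and use the standard inner product. The next result is the estimate of \cite[Section~3.2]{DGK} with the multiplier term removed.

\begin{corollary}\label{cor:rates}
Let $\Delta p=0$ and $1/2<s\le p$. Then
\[
 \|x-x_h\|_V\le Ch^s\|v\|_{H^{s+2}},\qquad\|v-v_h\|\le Ch^{s+t}\|v\|_{H^{s+2}} .
\]
If $v$ is constant, then $x_h=x$. In addition, with $C$ independent of $p$,
\begin{equation}\label{eq:l2}
 \|\Pi(v-v_h)\|\le Ch^t\|\sigma-\sigma_h\|+Ch\|f-\Pi f\| .
\end{equation}
\end{corollary}

\begin{proof}
The first estimate and the exactness for constants follow from Theorems~\ref{thm:stab} and~\ref{thm:full} and standard interpolation. With $\zeta,r,\tilde z$ as in Lemma~\ref{lem:approx}, we use $\Pi v_h=\Pi\nu_h$, $\Pi\grad\nu_h=\sigma_h$, and \eqref{eq:key} to find
\[
 (v-v_h,\zeta)=(\grad(v-\nu_h),r)=(\sigma-\sigma_h,r)=(\sigma-\sigma_h,r-\grad\tilde z)+(f-\Pi f,\tilde z-\Pi\tilde z).
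\]
This gives \eqref{eq:l2}. The second estimate follows from \eqref{eq:l2} and $\|(1-\Pi)(v-v_h)\|\le Ch\|x-x_h\|_V$.
\end{proof}

Projecting the load in the DPG method is harmless, uniformly in $p$.

\begin{proposition}\label{prop:load}
Let $\Delta p=0$. The DPG fields $\tilde u_h$ and $u_h$ for the exact and projected loads satisfy $\|\tilde u_h-u_h\|\le Ch\|f-\Pi f\|$, with $C$ independent of $p$.
\end{proposition}

\begin{proof}
Let $(u,w)$ be the difference of the two solutions. It is a DPG solution for the load $(\tau,\nu)\mapsto(f-\Pi f,\nu)$. The Riesz representative of its residual is annihilated by $b((\mu,w'),\cdot)$ for all $(\mu,w')\in Y_h\times X_h$. By Theorems~\ref{thm:dual} and~\ref{thm:red}(2), it lies in $Z_h$. So the residual vanishes on the range of $1-P$.

Take $y=(\tau,\nu)$ from Theorem~\ref{thm:red}(2), and write $y-Py=(\tilde\tau,\tilde\nu)$. Then
\[
 \|u\|^2=(f-\Pi f,\tilde\nu-\Pi\tilde\nu)\le C\,\frac hp\,\|f-\Pi f\|\,\|\tilde\nu\|_{H^1(\Omega_h)} ,
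\]
by the standard $hp$ estimate for the $L^2$ projection. By Theorem~\ref{thm:stab}, $\|\Pi\nu\|+\|\Pi\grad\nu\|\le C\|u\|$. It therefore suffices to show that $\|\tilde\nu\|_{H^1(\Omega_h)}\le Cp(\|\Pi\nu\|+\|\Pi\grad\nu\|)$.

On $\Kh$ write $\nu=\Pi\nu+\sum_i\nu_i+z$. Here $\nu_i=\ell_p(\xi_i)a_i$ with $a_i\in\QQ_{p-1}$ independent of $\xi_i$, and each term of $z$ contains at least two factors $\ell_p$. Thus $z$ is an hourglass mode. The coefficient of $\ell_{p-1}(\xi_i)$ in $\Pi\partial_i\nu$ is $(2p-1)a_i$, so
\[
 \|\nu_i\|\le(4p^2-1)^{-1/2}\|\Pi\partial_i\nu\| .
\]
Also $(1-\Pi)\partial_j(\nu-z)=\sum_{i\ne j}\partial_j\nu_i$, and the inverse inequality gives $\|\partial_j\nu_i\|\le Cp^2\|\nu_i\|$. After scaling, $\nu-z$ satisfies the required bound. So does $\tilde\nu$, which has the least norm among all functions that differ from $\nu$ by an hourglass mode.
\end{proof}

\section{The effect of enrichment}\label{sec:enrich}

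We now consider the experiment of \cite[Section~5.3]{DGK}. Take Example~\ref{ex:poisson} with $\Omega=(0,1)^2$, $A=I$, $f=0$, and $v=1$, so that $x=g=(0,1)$. Use uniform square meshes and the standard inner product. For $\Delta p=0$, Corollary~\ref{cor:rates} gives $x_h=x$, as observed there. For all other enrichments the rate is limited, however large $p$ is.

\begin{theorem}\label{thm:lower}
For each $p\ge1$ there is $c>0$ such that $\|x-x_h\|_V\ge ch^2$ for every $\Delta p\ge1$ and every $h$.
\end{theorem}

The proof uses a function supported in one corner cell. On $\Kh$, let $W'$ be the set of $e\in\QQ_p$ that vanish on the sides $\xi_1=-1$ and $\xi_2=-1$.

\begin{lemma}\label{lem:corner}
There are $\nu\in\QQ_{p+1}$ and $\tau\in\curl\QQ_{p+1}$ such that $\int_{\Kh}\nu\ne0$, $\Pi(\tau-\grad\nu)=0$, and
\[
 \int_{\partial\Kh}\nu\,q\cdot n=\int_{\partial\Kh}e\,\tau\cdot n=0\qquad\forall\,q\in\widehat R,\ e\in W' .
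\]
\end{lemma}

\begin{proof}
We may work over the reals. If the claim is false, then $\int\nu$ is a linear combination of the constraints. So there are $\zeta\in\QQ_{p-1}^2$, $q\in\widehat R$, and $e\in W'$ with
\begin{align}
 (\zeta+\grad e,\tau)&=0&&\forall\,\tau\in\curl\QQ_{p+1},\label{eq:m1}\\
 (q-\zeta,\grad\nu)+(\dive q-1,\nu)&=0&&\forall\,\nu\in\QQ_{p+1}.\label{eq:m2}
\end{align}
Only the trace of $e$ and the normal trace of $q$ enter these equations.

First restrict the test functions to $\curl\QQ_p$ and $\QQ_p$, and apply Lemma~\ref{lem:helm} on the one-cell mesh. Equation \eqref{eq:m1} shows that $\zeta+\Pi\grad e=\Pi\grad e_0$ for some $e_0\in\QQ_p$ with zero trace. Equation \eqref{eq:m2} shows that $(\dive q-1,\Pi q-\zeta)=(\dive q_0,\Pi q_0)$ for some $q_0\in\widehat R$ with zero normal trace. After subtracting $e_0$ and $q_0$, we may assume that
\[
 \Pi q=\zeta=-\Pi\grad e,\qquad\dive q=1 .
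\]

Now use the enrichment. There are $a_1,a_2,c_1,c_2\in\PP_{p-1}$ with
\[
 (1-\Pi)\grad e=\big(a_1(\xi_1)\ell_p(\xi_2),\ \ell_p(\xi_1)a_2(\xi_2)\big),\qquad
 (1-\Pi)q=\big(\ell_p(\xi_1)c_1(\xi_2),\ c_2(\xi_1)\ell_p(\xi_2)\big).
\]
Note that $\int_{-1}^1\ell_p\ell_{p+1}'=2$. Taking $\tau=\curl(a_1(\xi_1)\ell_{p+1}(\xi_2))$ in \eqref{eq:m1} gives $2\|a_1\|^2=0$. Taking $\nu=\ell_{p+1}(\xi_1)c_1(\xi_2)$ in \eqref{eq:m2} gives $2\|c_1\|^2=0$. By symmetry, $a_2=c_2=0$.

Hence $q=-\grad e$ and $-\Delta e=1$. But $e$ is a polynomial that vanishes on two adjacent sides, so $\Delta e=0$ at their common corner. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The exact solution satisfies \eqref{eq:star}, so $x_h$ exists. It is $V$-orthogonal to every $y\in V_h^{\Delta p}$ that satisfies the homogeneous constraints.

Map the pair from Lemma~\ref{lem:corner} to the cell at the origin, using composition for $\nu$ and the Piola map for $\tau$, and extend it by zero. The resulting function $y=(\tau,\nu)$ lies in $V_h^{\Delta p}$ and satisfies the homogeneous constraints. Since $\dive\tau=0$ on that cell, scaling gives $\|y\|_V\le C$ and $|\int_\Omega\nu|\ge c'h^2$, with constants depending only on $p$. Therefore
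\[
 C\|x-x_h\|_V\ge|(x-x_h,y)_V|=|(x,y)_V|=\Big|\int_\Omega\nu\Big|\ge c'h^2 .\qedhere
\]
\end{proof}

\end{document}
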